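\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\renewcommand{\k}{\Bbbk}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\surj}{\twoheadrightarrow}
\newcommand{\inj}{\hookrightarrow}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}
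\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Sq}{Sq}

\begin{document}

\title[Optimal modular bounds]{Optimal modular bounds for homology
with local coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Papadima and Suciu bounded the Betti numbers of a CW-complex,
twisted by a rational character of order $p^r$, by its mod $p$ Aomoto
Betti numbers, provided the integral homology is torsion-free.
We remove this hypothesis for all $p^r>2$, and we extend the bound to
irreducible representations of finite $p$-groups, of any rank.
For characters of order $p^r>2$, we replace the second page of the
equivariant spectral sequence by page $\varphi(p^r)$, and show that this
is optimal. Finally, we determine all the constraints that the modular
Alexander modules of an infinite cyclic cover, at finitely many primes,
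impose on the ranks of its rational Alexander modules and on their
Jordan blocks at roots of unity. The answer is given by the
Littlewood--Richardson rule for a product of rectangles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sect:intro}

\subsection{Modular bounds on twisted Betti numbers}
Throughout, $X$ is a connected CW-complex of finite type, $\pi$ is its
fundamental group, and $p$ is a prime. We write $b_q(X)$ and $b_q(X,\F_p)$
for the rational and mod $p$ Betti numbers, and $b_q(X,\rho)$ for the
dimension of the $q$-th cohomology group with coefficients in a complex
representation $\rho$ of $\pi$.

A character of order $p^r$, $r\ge 1$, has the form $\rho=\zeta^{\nu}$,
where $\zeta$ is a primitive $p^r$-th root of unity and
$\nu\colon \pi\surj \Z/p^r$. It is called \emph{rational} if $\nu$ lifts to $\Z$.
Let $\nu_{\F_p}\in H^1(X,\F_p)$ be the reduction of $\nu$. When
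$\nu_{\F_p}^2=0$, multiplication by this class is a differential on
$H^*(X,\F_p)$, and the Betti numbers of the resulting complex are the
\emph{Aomoto Betti numbers} $\beta_q(X,\nu_{\F_p})$.
Extending a result of Cohen and Orlik \cite{CO}, Papadima and Suciu proved
in \cite[Theorem C]{PS} that
\begin{equation}
\label{eq:PS}
b_q(X,\rho)\le \beta_q(X,\nu_{\F_p}),
\end{equation}
provided $\rho$ is rational and $H_*(X,\Z)$ is torsion-free. This inequality
has become a basic tool in the study of Milnor fibers of arrangements and
of plane curves; see for instance \cite{PS17, CM}.

For rational characters of prime order, Liu, Maxim, and Wang
\cite[Theorem 1.5]{LMW} allowed torsion, at the price of adding
$(b_q(X,\F_p)-b_q(X))/(p-1)$ to the right side of \eqref{eq:PS}. They also
showed that, in the absence of $p$-torsion, the inequality is strict
when certain Massey products of length between $3$ and $p$ are non-zero.
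More recently, Suciu \cite{Su26} studied the case of equality in \eqref{eq:PS}.
He also used the congruence $\Phi_{p^r}\equiv (t-1)^{\varphi(p^r)} \bmod p$
to produce non-trivial Jordan blocks mod $p$ out of eigenvalues of
order $p^r>2$. Here $\Phi_d$ is the $d$-th cyclotomic polynomial, and
$\varphi$ is Euler's function.

In this paper, we address three questions: which hypotheses are needed
for \eqref{eq:PS}, which page of the equivariant spectral sequence
gives the best bound, and what is the complete list of constraints
of this kind.

\subsection{Torsion, and local systems of higher rank}
By \cite[Example 11.5]{PS}, inequality \eqref{eq:PS} may fail in the presence
of torsion. The character in that example has order $2$. Our first
result says that this is the only exceptional order, and that the
bound is not confined to rank one.

A \emph{flat connection} is a class
$\omega\in H^1(X,\F_p)\otimes \Mat_n(\Fb)$ with $\omega^2=0$.
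Multiplication by $\omega$ is a differential on
$H^*(X,\F_p)\otimes \Fb^{\,n}$, whose Betti numbers we denote
by $\beta_q(X,\omega)$. They involve only the mod $p$ cohomology ring of $X$.

\begin{thm}
\label{thm:A}
Let $\rho\colon G\to \GL(n,\C)$ be an irreducible representation of a finite
$p$-group, whose image has more than two elements. There is an additive
homomorphism $\omega\colon G\to \Mat_n(\Fb)$, with no trivial composition
factor, having the following property. For every $X$ and every homomorphism
$\pi\to G$, the pull-back of $\omega$ is a flat connection, and
\[
b_q(X,\rho)\le \beta_q(X,\omega),\quad\text{for all $q\ge 0$}.
\]
If $n=1$ and $\rho=\zeta^{\nu}$, one may take $\omega=\nu_{\F_p}$.
Thus, \eqref{eq:PS} holds for every character of order $p^r>2$,
rational or not, with no assumption on $H_*(X,\Z)$.
\end{thm}

The proof is given in \S\ref{sect:aomoto}. For characters of order $2$,
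the bound holds once $\Sq^1$ is added to the differential;
see Proposition \ref{prop:two}. Comparisons between $p$-group
representations and ordinary mod $p$ homology, which do not use cup products,
are familiar in knot concordance; see \cite{FP}.

\subsection{The higher pages}
Given $\nu\colon\pi\surj\Z/p^r$ and $0\le k\le p^r$, let $g\in\pi$ act on
$M_k=\F_p[t]/(t-1)^k$ as multiplication by $t^{\nu(g)}$. For $k\ge 1$, set
\begin{equation}
\label{eq:betak}
\beta^{(k)}_q(X,\nu)=\dim H_q(X,M_k)-\dim H_q(X,M_{k-1}).
\end{equation}
These numbers form a non-increasing sequence in $k$. Its first term is
$b_q(X,\F_p)$, and its second term is $\beta_q(X,\nu_{\F_p})$, whenever the latter is
defined. For an epimorphism $\nu\colon\pi\surj\Z$, formula \eqref{eq:betak}
makes sense for all $k$. It then gives the dimension of the terms of
total degree $q$ and high filtration on the $k$-th page of the mod $p$
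equivariant spectral sequence from \cite{PS}; see \S\ref{subsec:pages}.

\begin{thm}
\label{thm:B}
Let $\rho=\zeta^{\nu}$ be a character of $\pi$ of order $p^r$, and set
$w=\varphi(p^r)$. Then, for all $q\ge 0$,
\begin{align}
\label{eq:B1}
b_q(X,\rho)&\le \beta^{(w)}_q(X,\nu),\\
\label{eq:B2}
b_q(X,\rho)&\le \beta^{(w+1)}_q(X,\nu)+b_q(X,\F_p)-b_q(X).
\end{align}
In particular, $b_q(X,\rho)\le \beta^{(w+1)}_q(X,\nu)$ if $H_*(X,\Z)$
has no $p$-torsion.
\end{thm}

Under the hypotheses of \cite{PS}, then, page $2$ may be replaced by
page $\varphi(p^r)+1$. No better bound can be read off the mod $p$
spectral sequence. Indeed, every such spectral sequence comes from a
complex without $p$-torsion for which \eqref{eq:B2} is an equality in all
degrees. If $p^r>2$, it also comes from a complex for which \eqref{eq:B1}
is an equality in all degrees. See Corollary \ref{cor:sharp}.

\subsection{A complete set of constraints}
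\label{intro:C}
Characters of different orders compete for the same Jordan blocks mod $p$,
so the above bounds need not be attained simultaneously. Our main result
describes exactly what can happen, for roots of unity of all orders at once.

Write $\Lambda=\Z[t^{\pm1}]$ and $\Lambda_{\k}=\k[t^{\pm1}]$. Let $P$ be a
finitely generated $\Lambda_{\k}$-module, $\k$ a field, and let
$f\in\Lambda_{\k}$ be irreducible. The \emph{Jordan type} $\lambda(P,f)$ is the
partition formed by the exponents $i$ of the summands $\Lambda_{\k}/f^i$ of $P$.
We let $e_j(P,f)$ be the number of its parts of size at least $j$.

Denote by $s_{\mu}$ the Schur function of a partition $\mu$. We say that
$\lambda$ \emph{covers} a product $S$ of Schur functions if the diagram of
$\lambda$ contains that of some $\mu$ for which $s_\mu$ occurs in $S$. This
can be decided by the Littlewood--Richardson rule.
Let $s[a,w]$ be the Schur function of the rectangle with $a$ rows of
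length $w$, with $s[a,w]=1$ for $a\le 0$. Given a finitely generated
$\Lambda_{\Q}$-module $P$, an integer $u\ge 0$, and $m$ prime to $p$, define
the finite product
\begin{equation}
\label{eq:S}
S_{p,m}(P,u)=\prod_{r\ge 0}\,\prod_{j\ge 1}
s\big[\,e_j(P,\Phi_{mp^r})-u,\ \varphi(p^r)\,\big].
\end{equation}
Finally, for an irreducible $f\in\Lambda_{\F_p}$, let $m(f)$ be the
multiplicative order of its roots.

\begin{thm}
\label{thm:C}
Let $\PP$ be a finite, non-empty set of primes. For each $q\ge 1$ and $p\in\PP$,
let $P_q$ be a finitely generated $\Lambda_{\Q}$-module, and $P^p_q$ a finitely
generated $\Lambda_{\F_p}$-module. The following are equivalent.
\begin{enumerate}
\item \label{C1}
There is a connected, finite-type CW-complex $X$ and an epimorphism
$\nu\colon\pi_1(X)\surj\Z$ such that, for all $q\ge 1$, the module
$H_q(X,\Lambda_{\Q})$ has the same rank as $P_q$ and the same Jordan type at every
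$\Phi_d$, and $H_q(X,\Lambda_{\F_p})\cong P^p_q$ for all $p\in \PP$.
\item \label{C2}
For all $q\ge 1$ and $p\in\PP$, the integer
\[
u^p_q=\sum_{i=1}^{q}(-1)^{q-i}\big(\rank P^p_i-\rank P_i\big)
\]
is non-negative, and $\lambda(P^p_q,f)$ covers $S_{p,m(f)}(P_q,u^p_q)$,
for every irreducible $f\in\Lambda_{\F_p}$.
\end{enumerate}
\end{thm}

The ranks and Jordan types in \eqref{C1} determine the twisted Betti numbers
of all finite-order characters factoring through $\nu$. Hence, every inequality
between those numbers and the modular Alexander modules at the primes in $\PP$,
valid for all $X$, is a consequence of \eqref{C2}. The two implications are
proved in \S\ref{sect:jordan} and \S\ref{sect:realize}.

The link with Schur functions is the theorem of Green and Klein \cite{Kl} on
extensions of modules over a discrete valuation ring. B\"achle and
Margolis \cite{BM} used that theorem, together with the reductions of lattices
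over cyclic groups, to obstruct torsion units in group rings.
Rybakov \cite{Ry} found the possible reductions of a $p$-adic matrix with
square-free characteristic polynomial, in terms of Newton polygons.
Theorem \ref{thm:C} allows arbitrary multiplicities and Jordan blocks. On the other
hand, it does not prescribe the primary parts of $H_q(X,\Lambda_{\Q})$
away from the roots of unity.

\section{Aomoto bounds in arbitrary rank}
\label{sect:aomoto}

In this section, we prove Theorem \ref{thm:A}. The connection $\omega$ will be
the leading term of $\rho-\id$ on a suitable $p$-adic lattice.

\subsection{Flat connections}
Flat connections and their Aomoto complexes are studied in characteristic
zero in \cite{MPPS}. We view a class in $H^1(X,\F_p)\otimes\Mat_n(\Fb)$ as a
homomorphism $\omega$ from $\pi$ to the additive group $\Mat_n(\Fb)$.
The \emph{composition factors} of such a homomorphism are those of $\Fb^{\,n}$, as
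a module over the algebra generated by the values of $\omega$. A factor is
\emph{trivial} if all these values act on it as zero. The equation $\omega^2=0$
amounts to a set of quadratic relations among the values of $\omega$, and so
it is inherited by submodules and quotients.

\subsection{A lattice adapted to the augmentation ideal}
Let $\rho$ be a non-trivial irreducible representation of a finite $p$-group $G$.
It is defined over a number field, which we embed in a finite extension $K$ of $\Q_p$.
This does not change the twisted Betti numbers, so we may view $\rho$ as an
absolutely irreducible representation on $V=K^n$. Let $\OO$ be the ring of
integers of $K$, with maximal ideal $\m$, residue field $\k\subset \Fb$, and
valuation $v$, normalized by $v(p)=1$. Let $I$ be the augmentation ideal of $\OO G$.

The next lemma is a form of the existence of extremal norms for the ultrametric
joint spectral radius; compare \cite{Br}.

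\begin{lemma}
\label{lem:lattice}
After a finite extension of $K$, there is a $G$-stable $\OO$-lattice $L\subset V$
and a non-zero element $\varpi\in\m$ such that $IL=\varpi L$.
\end{lemma}

\begin{proof}
By Burnside's theorem, $\rho(\OO G)$ contains $p^N\Mat_n(\OO)$, for some $N$.
A stable lattice, rescaled so as to lie in $\OO^n$ but not in $\m\OO^n$,
must then contain $p^N\OO^n$. Since $\k$ is finite, there are only finitely many
stable lattices up to scaling.

As $V$ is irreducible and non-trivial, $IV=V$. Thus, multiplication by $I$
takes stable lattices to stable lattices. Iterating it, we find a stable
lattice $L_1$, an integer $e\ge 1$, and $c\in K^{\times}$ with $I^eL_1=cL_1$.
The augmentation ideal of $\k G$ is nilpotent, so $c^kL_1\subseteq \m L_1$ for
large $k$; hence, $c\in\m$. Adjoin to $K$ an element $\varpi$ with $\varpi^e=c$,
extend scalars, and set $L=\sum_{j=0}^{e-1}\varpi^{-j}I^jL_1$. Then
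$\varpi^{-1}IL=\sum_{j=1}^{e}\varpi^{-j}I^jL_1=L$.
\end{proof}

Fix a basis of $L$, and write $\rho(g)=\id+\varpi\theta(g)$, with
$\theta(g)\in\Mat_n(\OO)$. Then
\begin{equation}
\label{eq:theta}
\theta(gh)=\theta(g)+\theta(h)+\varpi\,\theta(g)\theta(h).
\end{equation}
Hence, $\omega=\theta\bmod\m$ is an additive homomorphism $G\to\Mat_n(\k)$.
For a character $\rho=\zeta^\nu$, we may take $L=\OO$ and $\varpi=\zeta-1$;
this gives $\omega=\nu\bmod p$.

\begin{lemma}
\label{lem:notrivial}
The homomorphism $\omega$ has no trivial composition factor.
\end{lemma}

\begin{proof}
If $a=\id+\varpi A$ and $b=\id+\varpi^jB$, then
$aba^{-1}b^{-1}=\id+\varpi^{j+1}[A,B]a^{-1}b^{-1}$. By induction, $\rho$ sends the
iterated group commutator of $g_1,\dots,g_j$ to
\[
\id+\varpi^j\,[\theta(g_1),[\theta(g_2),\dots,\theta(g_j)]\cdots]
\mod \varpi^{j+1}.
\]
Since $G$ is nilpotent, the values of $\omega$ generate a nilpotent Lie
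subalgebra $\mathfrak{n}\subset\Mat_n(\Fb)$. Therefore, $\Fb^{\,n}$ is a direct sum of
$\mathfrak{n}$-submodules, on each of which every element of $\mathfrak{n}$ has a
single eigenvalue; see \cite[Ch.~II, \S4]{Ja}.

Suppose one of these summands, $W$, has a trivial composition factor. Then
$\mathfrak{n}$ acts on $W$ by nilpotent operators, and $\mathfrak{n}W\ne W$,
by Engel's theorem. But the equality $IL=\varpi L$ implies that the images of the
operators $\omega(g)$ span $\Fb^{\,n}$, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:flat}
If $\rho(G)$ has more than two elements, then $v(\varpi)<1$, and
$\omega^2=0$ in $H^2(G,\Mat_n(\k))$.
\end{lemma}

\begin{proof}
An irreducible linear group of exponent $2$ is abelian, and thus has
order $2$. Hence, some $\rho(g)$ has an eigenvalue $\zeta$ of order $p^r>2$.
Since $(\zeta-1)/\varpi$ is an eigenvalue of $\theta(g)$, it is integral, and so
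$v(\varpi)\le v(\zeta-1)=1/\varphi(p^r)<1$.

It follows that $p\in\varpi\m$. Thus, $\OO/\varpi\m$ is an $\F_p$-vector space,
and it retracts onto its subspace $\varpi\OO/\varpi\m\cong\k$. We obtain an
additive map $\sigma\colon\OO\to\k$ with $\sigma(\varpi a)=a\bmod\m$.
Applying $\sigma$ to the entries of \eqref{eq:theta} gives
\[
\omega(g)\omega(h)=\sigma\theta(gh)-\sigma\theta(g)-\sigma\theta(h),
\]
and the right side is a coboundary.
\end{proof}

\subsection{The rank estimate}
Now fix a homomorphism $\pi\to G$, and assume $v(\varpi)\le 1$.
Let $\epsilon\in\k$ be the residue of $p/\varpi$, and let $\mathsf{b}$ be the
mod $p$ Bockstein operator. Define
\[
\nabla^q\colon H^q(X,\F_p)\otimes\k^n\to H^{q+1}(X,\F_p)\otimes\k^n,
\qquad \nabla^q(z)=\epsilon\,\mathsf{b}(z)+\omega\cup z.
\]
The next proof follows the block-matrix argument from \cite[Theorem 11.3]{PS},
keeping track of the block coming from torsion.

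\begin{prop}
\label{prop:rank}
$b_q(X,\rho)\le n\, b_q(X,\F_p)-\rank\nabla^q-\rank\nabla^{q-1}$.
\end{prop}

\begin{proof}
The statement only involves the $(q+2)$-skeleton, so we may assume $X$ is a
finite simplicial complex, with ordered vertices. A maximal tree assigns to each
oriented edge $x_0x_1$ an element $g_{x_0x_1}\in G$. The twisted cochain complex is
$C^{\bullet}(X,\Z)\otimes K^n$, with differential
\[
(\delta_\rho c)(x_0\dots x_{q+1})=\rho(g_{x_0x_1})\,c(x_1\dots x_{q+1})
+\sum_{i\ge 1}(-1)^i c(x_0\dots \widehat{x_i}\dots x_{q+1}).
\]
Thus, $\delta_\rho=\delta+\varpi\Theta$, where $\delta$ is the ordinary coboundary
map, $\Theta$ is defined over $\OO$, and $\Theta\bmod\m$ is the cup product with a
cocycle representing $\omega$.

Put $\delta^q$ in Smith normal form over $\Z_{(p)}$. This gives
splittings $C^q=F\oplus Z$ and $C^{q+1}=B\oplus N$, for which
\[
\delta^q=\begin{pmatrix}\id&0\\0&pD\end{pmatrix}
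\quad\text{and}\quad
\delta^q_\rho=\begin{pmatrix}\id+\varpi\Theta_{11}&\varpi\Theta_{12}\\
\varpi\Theta_{21}&pD+\varpi\Theta_{22}\end{pmatrix}.
\]
Note that $Z$ reduces to the space of mod $p$ cocycles, and $B$ to the space of
mod $p$ coboundaries. Divide the second block column of $\delta^q_\rho$ by
$\varpi$, and then reduce modulo $\m$. The rank does not increase, and the
resulting matrix is
\[
\begin{pmatrix}\id&\overline{\Theta}_{12}\\
0&\epsilon\overline{D}+\overline{\Theta}_{22}\end{pmatrix}.
\]
The lower right block is the composite
\[
Z\otimes\k^n\surj H^q(X,\k^n)\xrightarrow{\ \nabla^q\ }
H^{q+1}(X,\k^n)\inj N\otimes\k^n .
\]
Therefore, $\rank\delta^q_\rho\ge n\rank_{\F_p}\delta^q+\rank\nabla^q$.
Adding the same inequality in degree $q-1$, and subtracting from
$n\rank C^q$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $\omega$ be as above. By Lemma \ref{lem:notrivial}, it has no trivial composition
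factor. By Lemma \ref{lem:flat}, its pull-back to $X$ is flat, and $\epsilon=0$.
The right side in Proposition \ref{prop:rank} is then equal to $\beta_q(X,\omega)$.
\end{proof}

\subsection{Examples and discussion}
The remaining non-trivial irreducible representations are the characters of
order $2$. They are governed by the Aomoto--Bockstein complex of Suciu \cite{Su22}.

\begin{prop}
\label{prop:two}
If $\rho=(-1)^{\nu}$, with $0\ne \nu\in H^1(X,\F_2)$, then
\[
b_q(X,\rho)\le \dim H^q\big(H^*(X,\F_2),\,\Sq^1+\,\nu\big).
\]
\end{prop}

\begin{proof}
Here $\varpi=-2$ and $\epsilon=1$, so $\nabla=\Sq^1+\,\nu$. This map squares to
zero, since $\Sq^1$ is a derivation of square zero and $\Sq^1\nu=\nu^2$.
Apply Proposition \ref{prop:rank}.
\end{proof}

In higher rank, $\omega$ need not be an extension of rank one connections.

\begin{example}
Let $p$ be odd, let $\zeta$ be a primitive $p$-th root of unity, and let
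$V=K[z]/(z^p-1)$. Multiplication by $z$ and the substitution $z\mapsto\zeta z$
are operators $g$ and $h$ generating the Heisenberg group of order $p^3$.
Take $\varpi^2=\zeta-1$ and $y=(z-1)/\varpi$. The relation $(1+\varpi y)^p=1$ shows
that $L=\OO[y]$ is a lattice, with $L/\m L=\k[y]/(y^p)$. Moreover,
$h(y)=\zeta y+\varpi$. Hence, $\omega(g)=y$ and $\omega(h)=d/dy$, which is an
irreducible representation of the Weyl algebra.
\end{example}

The absence of trivial factors leads to a vanishing criterion.

\begin{corollary}
Let $p$ be odd. Suppose $\beta_q(X,\omega)=0$, for every non-zero irreducible flat
connection $\omega$. Then $b_q(Y)=b_q(X)$, for every connected Galois cover $Y\to X$
whose group is a finite $p$-group.
\end{corollary}

\begin{proof}
We have $b_q(Y)=\sum_\rho \dim\rho\cdot b_q(X,\rho)$, summed over the irreducible
representations of the deck group. If $\rho$ is non-trivial, Theorem \ref{thm:A}
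applies. The number $\beta_q(X,\omega)$ is at most the sum of the corresponding
numbers for the composition factors of $\omega$, and these all vanish.
\end{proof}

\section{Jordan types and reduction modulo $p$}
\label{sect:jordan}

We now compare the modules $N_{\Q}=N\otimes\Q$ and $N_{\F_p}=N/pN$, for a finitely
generated $\Lambda$-module $N$. This will prove one half of Theorem \ref{thm:C}.

\subsection{Partitions and modules}
Let $R$ be a discrete valuation ring with uniformizer $f$ and finite residue field.
A module $\bigoplus_i R/f^{\lambda_i}$ is said to have \emph{type} $\lambda$.
We need the following classical result; see \cite{Kl}, and also \cite{Fu} and
\cite[Ch.~II]{Mac}.

\begin{theorem}[Green, Klein]
\label{thm:GK}
An $R$-module of type $\lambda$ has a submodule of type $\mu$ with quotient of
type $\eta$ if and only if $s_\lambda$ occurs in $s_\mu s_\eta$.
\end{theorem}

\begin{lemma}
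\label{lem:cover}
Let $M$ be an $R$-module of type $\lambda$, and let $S=s_{\mu^1}\cdots s_{\mu^k}$.
\begin{enumerate}
\item \label{c1}
If some quotient of $M$ has a filtration with successive quotients of types
$\mu^1,\dots,\mu^k$, then $\lambda$ covers $S$.
\item \label{c2}
If $\lambda$ covers $S$, there is a filtration
$0=M_0\subseteq \dots\subseteq M_{k+l}=M$, with $M_i/M_{i-1}$ of type $\mu^i$ for
$i\le k$, and simple for $i>k$.
\item \label{c3}
If $\lambda$ covers $S$, and $\eta^i\subseteq\mu^i$ for all $i$, then $\lambda$
covers $s_{\eta^1}\cdots s_{\eta^k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Products of Schur functions have non-negative coefficients in the Schur basis.
By Theorem \ref{thm:GK} and induction, a module of type $\mu$ has a filtration with
successive quotients of types $\mu^1,\dots,\mu^k$ if and only if $s_\mu$ occurs in $S$.
The type of a quotient of $M$ is contained in $\lambda$, and this proves \eqref{c1}.

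By Pieri's rule, $\mu\subseteq\lambda$ if and only if $s_\lambda$ occurs in
$s_\mu s_{(1)}^l$, for some $l\ge 0$. Hence, $\lambda$ covers $S$ if and only if
$s_\lambda$ occurs in $S\, s_{(1)}^l$, for some $l\ge 0$. Parts \eqref{c2} and
\eqref{c3} follow.
\end{proof}

\subsection{Reducing a module}
Let $m$ be prime to $p$. In $\Lambda_{\F_p}$ we have
\begin{equation}
\label{eq:cyclo}
\Phi_{mp^r}=\Phi_m^{\,\varphi(p^r)}=\prod_{m(f)=m}f^{\varphi(p^r)},
\end{equation}
where $f$ runs through the monic irreducible polynomials whose roots have order $m$.

\begin{prop}
\label{prop:necessary}
Let $N$ be a finitely generated $\Lambda$-module, and set
$u=\rank N_{\F_p}-\rank N_{\Q}$. Then $u\ge 0$, and $\lambda(N_{\F_p},f)$ covers
$S_{p,m(f)}(N_{\Q},u)$, for every irreducible $f\in\Lambda_{\F_p}$.
\end{prop}

\begin{proof}
We first dispose of the free parts. Write $N_{\F_p}=T\oplus \Lambda_{\F_p}^a$, with
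$T$ torsion. Lift a basis of the second summand to elements $y_1,\dots,y_a\in N$,
and set $L=N/\sum\Lambda y_i$. Then $L_{\F_p}\cong T$. By Nakayama's lemma, the
localization of $L$ at the prime ideal $p\Lambda$ vanishes. Hence, $L_{\Q}$ is a
torsion module, and so $u=a-\rank N_{\Q}\ge 0$.

For a finitely generated $\Lambda_{\Q}$-module $M$ and $\Phi=\Phi_d$, the quotient
$\Phi^{j-1}M/\Phi^jM$ has dimension $\rank M+e_j(M,\Phi)$ over $\Lambda_{\Q}/\Phi$.
If we divide $M$ by a cyclic submodule $Y$, this quotient is divided by the image
of the cyclic module $Y\cap\Phi^{j-1}M$, so its dimension drops by at most one.
Applying this $a$ times, we find
\begin{equation}
\label{eq:interlace}
e_j(L_{\Q},\Phi_d)\ge e_j(N_{\Q},\Phi_d)-u.
\end{equation}

Now fix $f$, and set $m=m(f)$. Let $V$ be the sum of the $\Phi_{mp^r}$-primary
parts of $L_{\Q}$, for $r\ge 0$, and let $L'$ be the image of $L$ under the projection
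to $V$. The kernels of the powers of the polynomials $\Phi_{mp^r}$ yield a filtration
of $V$ with one successive quotient for each pair $(r,j)$. That quotient is
$(\Lambda_{\Q}/\Phi_d)^{e}$, where $d=mp^r$ and $e=e_j(L_{\Q},\Phi_d)$.

Intersect this filtration with $L'$. The successive quotient $Q$ indexed by $(r,j)$ is a
finitely generated, torsion-free module of rank $e$ over $\Lambda/\Phi_d$.
This ring is the ring of integers of a cyclotomic field, and hence a Dedekind
domain. Thus, $Q$ is projective, and $Q/pQ$ is free of rank $e$ over the Artinian
ring $\Lambda_{\F_p}/\Phi_d$. By \eqref{eq:cyclo}, the $f$-primary part of $Q/pQ$
has $e$ Jordan blocks, all of size $\varphi(p^r)$.

Since the modules $Q$ have no $p$-torsion, the modules $Q/pQ$ are the successive
quotients of a filtration of $L'/pL'$, which is itself a quotient of $T$.
By Lemma \ref{lem:cover}\eqref{c1}, the partition $\lambda(T,f)$ covers
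$S_{p,m}(L_{\Q},0)$. By \eqref{eq:interlace} and Lemma \ref{lem:cover}\eqref{c3},
it also covers $S_{p,m}(N_{\Q},u)$.
\end{proof}

\subsection{Cokernels of the boundary maps}
\label{subsec:coker}
Let $\nu$ be an epimorphism from $\pi$ to $\Z$ or to $\Z/p^r$, and let $R$ be the
integral group ring of the target, viewed as a quotient of $\Lambda$.
Denote by $N_q$ the cokernel of
$\partial_{q+1}\colon C_{q+1}(X,R)\to C_q(X,R)$, and by $c_q$ the number of
$q$-cells; thus, $N_{-1}=0$ and $c_{-1}=0$. Cokernels commute with base change.
Hence, for every $R$-algebra $M$ of finite dimension over a field,
\begin{equation}
\label{eq:coker}
\dim H_q(X,M)=\dim (N_q\otimes_R M)+\dim (N_{q-1}\otimes_R M)-c_{q-1}\dim M.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:C}, \eqref{C1} $\Rightarrow$ \eqref{C2}]
Here $R=\Lambda$. Let $\k$ be $\Q$ or $\F_p$. The module $N_q\otimes\k$ contains
$H_q(X,\Lambda_{\k})$, with quotient the free module $\im(\partial_q\otimes\k)$.
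So these two modules have the same Jordan types.

Set $u_q=\rank (N_q)_{\F_p}-\rank (N_q)_{\Q}$. Since $N_0=\Lambda/(t-1)$, we have
$u_0=0$. Formula \eqref{eq:coker}, with $M=\k(t)$, gives
$\rank P^p_q-\rank P_q=u_q+u_{q-1}$, for $q\ge 1$. Therefore, $u_q=u^p_q$, and the
claim follows from Proposition \ref{prop:necessary}, applied to $N_q$.
\end{proof}

\section{Bounds from the higher pages}
\label{sect:pages}

In this section, we interpret the numbers $\beta^{(k)}_q$, and deduce
Theorem \ref{thm:B} from the simplest case of the Littlewood--Richardson rule.

\subsection{Higher Aomoto Betti numbers}
\label{subsec:pages}
Let $\nu\colon\pi\surj\Z/p^r$, and let $N_q$ be as in \S\ref{subsec:coker}.
The module $(N_q)_{\F_p}$ is killed by $(t-1)^{p^r}$. Set
$a_{q,k}=e_k((N_q)_{\F_p},t-1)$. Then $N_q\otimes M_k$ has dimension
$a_{q,1}+\dots+a_{q,k}$, and \eqref{eq:coker} gives
\begin{equation}
\label{eq:beta a}
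\beta^{(k)}_q(X,\nu)=a_{q,k}+a_{q-1,k}-c_{q-1}.
\end{equation}
In particular, $\beta^{(k)}_q$ is non-increasing in $k$. By definition,
$\beta^{(1)}_q=b_q(X,\F_p)$. The connecting homomorphism of the coefficient
sequence $0\to \F_p\to M_2\to\F_p\to 0$ is dual to multiplication by $\nu_{\F_p}$;
see \cite[Proposition 7.3]{PS}. Hence, $\beta^{(2)}_q=\beta_q(X,\nu_{\F_p})$,
whenever $\nu_{\F_p}^2=0$.

For $\nu\colon\pi\surj\Z$, write $H_q=H_q(X,\Lambda_{\F_p})$. The universal
coefficients theorem over $\Lambda_{\F_p}$ gives
\begin{equation}
\label{eq:beta e}
\beta^{(k)}_q(X,\nu)=\rank H_q+e_k(H_q,t-1)+e_k(H_{q-1},t-1).
\end{equation}
After localizing at $t-1$, the complex $C_\bullet(X,\Lambda_{\F_p})$ splits into
free modules with zero differential, and two-term complexes with differential
$(t-1)^j$. In the $(t-1)$-adic spectral sequence of such a two-term complex,
the only non-zero differential is $d^j$, and only classes of filtration less than $j$
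survive it. So \eqref{eq:beta e} is the dimension of the term $E^k_{-s,s+q}$ of the
equivariant spectral sequence, for every $s\ge k-1$. By \cite{LMW}, the
differentials of this spectral sequence are given by Massey products.

\subsection{The two inequalities}

\begin{lemma}
\label{lem:pieri}
Let $\lambda$ be a partition, with column lengths $a_1\ge a_2\ge\cdots$.
If $\lambda$ covers $s[x,1]\,s[y,w]$, where $x,y\ge 0$ and $w\ge 1$, then
$y\le a_w$ and $x+y\le a_1+a_{w+1}$.
\end{lemma}

\begin{proof}
By Pieri's rule, $\lambda$ contains a diagram $\mu$ obtained from the rectangle with
$y$ rows of length $w$ by adding $x$ boxes, no two in the same row. In particular,
$y\le a_w$. Each new box lies either in column $w+1$, or below the rectangle in
column $1$. Hence, these two columns of $\mu$ have $x+y$ boxes in total.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Set $x_q=e_1((N_q)_{\Q},\Phi_1)$ and $y_q=e_1((N_q)_{\Q},\Phi_{p^r})$.
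Formula \eqref{eq:coker}, with $M=\Q$ and $M=\Q(\zeta)$, gives
\begin{equation}
\label{eq:xy}
b_q(X)=x_q+x_{q-1}-c_{q-1},\qquad b_q(X,\rho)=y_q+y_{q-1}-c_{q-1}.
\end{equation}
Apply Proposition \ref{prop:necessary} to $N_q$, for which $u=0$. In view of
Lemma \ref{lem:cover}\eqref{c3}, the Jordan type of $(N_q)_{\F_p}$ at $t-1$ covers
$s[x_q,1]\,s[y_q,w]$. By Lemma \ref{lem:pieri},
\[
y_q\le a_{q,w}\quad\text{and}\quad x_q+y_q\le a_{q,1}+a_{q,w+1}.
\]
Add to each inequality its counterpart in degree $q-1$, and use \eqref{eq:beta a}
and \eqref{eq:xy}; note that $w+1\le p^r$. This yields \eqref{eq:B1} and \eqref{eq:B2}.
\end{proof}

\begin{remark}
Suppose $r=1$, the character is rational, and $H_*(X,\Z)$ has no $p$-torsion.
The argument in \cite{LMW} compares the rational and mod $p$ Betti numbers of the
$p$-fold cover. In the present notation, this comparison bounds $b_q(X,\rho)$ by the
average of $\beta^{(2)}_q,\dots,\beta^{(p)}_q$. Inequality \eqref{eq:B2} replaces the
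average by the smallest term. For $p=2$ and $r=1$, it agrees with the bound
in \cite[Theorem 1.5]{LMW}.
\end{remark}

\section{Realization and sharpness}
\label{sect:realize}

We now show that there are no constraints besides those found in
\S\ref{sect:jordan}. The reason is that a triangular presentation matrix over
$\Lambda_{\F_p}$ lifts to $\Lambda$, with any prescribed lift of its diagonal.
Our matrices act on column vectors.

\subsection{Lifting a presentation}

\begin{prop}
\label{prop:lift}
Let $P$ be a finitely generated $\Lambda_{\Q}$-module, $T$ a finitely generated torsion
$\Lambda_{\F_p}$-module, $u\ge 0$ an integer, and $l\ge 1$ an integer prime to $p$.
Suppose $\lambda(T,f)$ covers $S_{p,m(f)}(P,u)$, for every irreducible $f$.
Then there is a square matrix $A$ over $\Lambda$, with $\det A\ne 0$, such that:
\begin{enumerate}
\item \label{l1} $(\coker A)_{\F_p}\cong T\oplus\Lambda_{\F_p}^u$.
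\item \label{l2} $(\coker A)_{\Q}$ and $P$ have the same Jordan type at every $\Phi_d$.
\item \label{l3} The other primary parts of $(\coker A)_{\Q}$ are killed by a
polynomial in $\Z[t]$ which is congruent to $1$ modulo $l$.
\end{enumerate}
\end{prop}

\begin{proof}
Set $n_{d,j}=\max\{e_j(P,\Phi_d)-u,0\}$, so that $n_{d,j}\ge n_{d,j+1}$.
Order lexicographically the pairs $(d,j)$ with $n_{d,j}>0$. Apply
Lemma \ref{lem:cover}\eqref{c2} to each primary part of $T$, with the rectangles
taken in this order, and take the direct sum. By \eqref{eq:cyclo}, we obtain a filtration
of $T$ whose first successive quotients are the modules
$(\Lambda_{\F_p}/\Phi_d)^{n_{d,j}}$, in the given order, and whose remaining
quotients are simple modules $\Lambda_{\F_p}/f$.

Lift the standard generators of these quotients to $T$. Each lifted generator,
multiplied by the relevant $\Phi_d$ or $f$, is a combination of generators from earlier
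steps. These relations are the columns of a block upper-triangular matrix
$\overline{B}$, whose diagonal blocks are the scalar matrices $\Phi_d\cdot\id$ of
size $n_{d,j}$, followed by $1\times 1$ blocks $(f)$. The map
$\coker\overline{B}\to T$ is onto, and both sides have the same dimension over $\F_p$.
Hence, $\coker\overline{B}\cong T$.

Lift $\overline{B}$ to a block upper-triangular matrix $B$ over $\Lambda$, as follows.
Keep the blocks $\Phi_d\cdot\id$. Replace each diagonal entry $f$ by a polynomial
$g\in\Z[t]$, congruent to $f$ mod $p$ and to $1$ mod $l$. Adding a large multiple of
$pl$ to its constant term, we may assume $g$ has no zero on the unit circle.
Next, let $U_{d,j}$ be a lift of the block in row $(d,j)$ and column $(d,j+1)$.
It has at least as many rows as columns. Adding to it a suitable integer multiple of
$p\left(\begin{smallmatrix}\id\\0\end{smallmatrix}\right)$, we may assume
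$U_{d,j}(\zeta_d)$ is injective, where $\zeta_d$ is a root of $\Phi_d$.
Lift the other blocks above the diagonal arbitrarily.

Fix $d$, and let $M$ be the localization of $(\coker B)_{\Q}$ at $\Phi_d$.
The diagonal blocks of $B$ are injective, so $M$ is filtered by their localized
cokernels. Only the blocks indexed by pairs $(d,j)$ contribute. We obtain an
exhaustive filtration $0=F_0\subset F_1\subset\cdots$ of $M$, with
$F_j/F_{j-1}=\Q(\zeta_d)^{n_{d,j}}$. Multiplication by $\Phi_d$ takes $F_{j+1}$ into
$F_j$, and induces the injective map
\[
-U_{d,j}(\zeta_d)\colon F_{j+1}/F_j\to F_j/F_{j-1}\qquad (j\ge 1).
\]
Thus, an element of $F_j\setminus F_{j-1}$ is killed by $\Phi_d^j$, but not by
$\Phi_d^{j-1}$. It follows that $F_j=\ker\Phi_d^j$, and so
$e_j((\coker B)_{\Q},\Phi_d)=n_{d,j}$.

It remains to restore the $u$ largest Jordan blocks. For $1\le i\le u$, let
$h_i=\prod_d\Phi_d^{k_{d,i}}$, where $k_{d,i}\ge 0$ is the $i$-th largest part of
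$\lambda(P,\Phi_d)$. Set
\[
A=B\oplus\diag(ph_1,\dots,ph_u).
\]
The second summand vanishes mod $p$, which proves \eqref{l1}. Over $\Q$, it contributes
$\min\{u,e_j(P,\Phi_d)\}$ blocks of size at least $j$ at $\Phi_d$, which proves
\eqref{l2}. For \eqref{l3}, take the product of the diagonal entries $g$.
\end{proof}

\subsection{Several primes}
The matrices built at different primes can be merged, by the usual approximation
argument for the special linear group.

\begin{lemma}
\label{lem:glue}
For each $p\in\PP$, let $A_p$ be a square matrix over $\Lambda$. Suppose all the modules
$(\coker A_p)_{\Q}$ are isomorphic to the same torsion module $V$. Then there is a
square matrix $A$ over $\Lambda$ with $(\coker A)_{\Q}\cong V$ and
$(\coker A)_{\F_p}\cong(\coker A_p)_{\F_p}$, for all $p\in\PP$.
\end{lemma}

\begin{proof}
Adding identity blocks, we may assume the matrices have the same size $n\ge 1$. They
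then have the same invariant factors $\Delta_1,\dots,\Delta_n$ over $\Lambda_{\Q}$,
which we normalize to be primitive polynomials in $\Z[t]$. By Gauss's lemma,
$\det A_p=c_pt^{j_p}\Delta_1\cdots\Delta_n$, with $c_p$ a non-zero integer.
Let $c$ be the product over $p\in \PP$ of the $p$-parts of the integers $c_p$.
Multiply one row of $A_p$ by $ct^{-j_p}/c_p$, a unit of $\Z_{(p)}[t^{\pm1}]$. This
changes neither of the two cokernels of $A_p$ under consideration. Now all the $A_p$
have the same determinant as $D=\diag(c\Delta_1,\Delta_2,\dots,\Delta_n)$.

Write $A_p=U_pDW_p$, with $U_p,W_p\in\GL(n,\Lambda_{\Q})$. Since
$\det U_p\det W_p=1$, and $D$ commutes with diagonal matrices, we may assume both
determinants are $1$. The ring $\Lambda_{\Q}$ is Euclidean, so $U_p$ and $W_p$ are
products of elementary matrices. Inserting trivial factors, we may assume that the
positions of the off-diagonal entries in these products do not depend on $p$.

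Let $N$ be the product of the primes in $\PP$. The ring $\Z[1/N]$ is dense in
$\prod_{p\in\PP}\Q_p$. Approximating the coefficients of the off-diagonal entries, we
find products of elementary matrices $U$ and $W$ over $\Z[1/N][t^{\pm1}]$, such that
$UDW-A_p$ has entries in $p\,\Z_{(p)}[t^{\pm1}]$, for all $p\in\PP$.
The matrix $A=UDW$ then has entries in $\Lambda$, and has the required cokernels.
\end{proof}

\subsection{Building the complex}

\begin{proof}[Proof of Theorem \ref{thm:C}, \eqref{C2} $\Rightarrow$ \eqref{C1}]
Fix $q\ge 1$, and let $T^p_q$ be the torsion submodule of $P^p_q$. For each $p\in\PP$,
apply Proposition \ref{prop:lift} to $P_q$, $T^p_q$, and $u^p_q$, with $l$ the product
of the other primes in $\PP$. Call the resulting matrix $A'_p$. Let $E_p$ be a diagonal
matrix of primitive polynomials presenting the non-cyclotomic part of
$(\coker A'_p)_{\Q}$. By Proposition \ref{prop:lift}\eqref{l3} and Gauss's lemma,
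$E_p$ is invertible modulo every prime in $\PP\setminus\{p\}$.

The matrices $A_p=A'_p\oplus\bigoplus_{\ell\in\PP\setminus\{p\}}E_\ell$ have isomorphic
rational cokernels, and $A_p$ has the same cokernel mod $p$ as $A'_p$.
Lemma \ref{lem:glue} provides a square matrix $A(q)$, say of size $n_q$, with non-zero
determinant. Its rational cokernel has the Jordan type of $P_q$ at every $\Phi_d$.
Its cokernel mod $p$ is $T^p_q\oplus\Lambda_{\F_p}^{u^p_q}$, and so its kernel mod $p$ is
free of rank $u^p_q$. Put $r_q=\rank P_q$, and consider the two-term complex
\[
C(q)\colon\quad \Lambda^{n_q}
\xrightarrow{\ \left(\begin{smallmatrix}A(q)\\0\end{smallmatrix}\right)\ }
\Lambda^{n_q+r_q},
\]
placed in degrees $q+1$ and $q$.

Start from the wedge of a circle $\tau$ with $n_q+r_q$ spheres of dimension $q$.
We build $X_q$ by attaching one $(q+1)$-cell for each column of this matrix.
If $q\ge 2$, the $q$-th homotopy group of the wedge is $\Lambda^{n_q+r_q}$, and the
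column itself gives the attaching map, as in \cite[\S2.5]{PS}. If $q=1$, denote the
additional circles by $\alpha_i$. To a column with entries $\sum_k c_{ik}t^k$ we assign the
word $\prod_{i,k}\tau^k\alpha_i^{c_{ik}}\tau^{-k}$.

Let $X$ be the union of the complexes $X_q$ along the circle $\tau$, and define $\nu$ by
$\nu(\tau)=1$ and $\nu(\alpha_i)=0$. Then $X$ has finite type, and
\[
C_\bullet(X,\Lambda)=\big(\Lambda\xrightarrow{\,t-1\,}\Lambda\big)\oplus
\bigoplus_{q\ge 1}C(q).
\]
Hence, $H_q(X,\Lambda_{\Q})=\Lambda_{\Q}^{r_q}\oplus(\coker A(q))_{\Q}$, for $q\ge 1$.
Likewise, $H_q(X,\Lambda_{\F_p})$ is the sum of $T^p_q$ and a free module of rank
$r_q+u^p_q+u^p_{q-1}=\rank P^p_q$, where $u^p_0=0$. This completes the proof.
\end{proof}

If the given modules vanish for large $q$, then so do the integers $u^p_q$.
We may then take $n_q=0$ for large $q$, and $X$ is a finite complex.

\subsection{Sharpness of the bounds}
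Given $\nu\colon\pi\surj\Z$, write $b_q(X,\nu/d)=b_q(X,\zeta^{\nu})$, where $\zeta$
is a primitive $d$-th root of unity. With $P_q=H_q(X,\Lambda_{\Q})$, the universal
coefficients theorem gives
\begin{equation}
\label{eq:bq}
b_q(X,\nu/d)=\rank P_q+e_1(P_q,\Phi_d)+e_1(P_{q-1},\Phi_d).
\end{equation}

\begin{corollary}
\label{cor:sharp}
Let $\nu\colon\pi_1(X)\surj\Z$, and fix $r\ge 1$. Consider all pairs $(X',\nu')$ having
the same modules $H_*(-,\Lambda_{\F_p})$ as $(X,\nu)$, and hence the same mod $p$
equivariant spectral sequence.
\begin{enumerate}
\item \label{s1}
For one such pair, $H_*(X',\Z)$ has no $p$-torsion, and \eqref{eq:B2} is an equality
for all $q$.
\item \label{s2}
If $p^r>2$, then for one such pair \eqref{eq:B1} is an equality for all $q$.
\end{enumerate}
\end{corollary}

\begin{proof}
Set $H_q=H_q(X,\Lambda_{\F_p})$ and $w=\varphi(p^r)$. We apply Theorem \ref{thm:C}
with $\PP=\{p\}$, $P^p_q=H_q$, and
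\[
P_q=\Lambda_{\Q}^{\rank H_q}\oplus(\Lambda_{\Q}/\Phi_1)^{x_q}\oplus
(\Lambda_{\Q}/\Phi_{p^r})^{y_q}.
\]
Here $u^p_q=0$, and the only condition is that $\lambda(H_q,t-1)$ cover
$s[x_q,1]\,s[y_q,w]$.

For \eqref{s1}, take $x_q=e_1(H_q,t-1)$ and $y_q=e_{w+1}(H_q,t-1)$. The partition with
$y_q$ parts equal to $w+1$ and $x_q-y_q$ parts equal to $1$ occurs in the product, by
Pieri's rule, and it is contained in $\lambda(H_q,t-1)$. The formula for $P_q$ is also
correct for $q=0$. By \eqref{eq:beta e} and \eqref{eq:bq}, the resulting complex satisfies
$b_q(X')=b_q(X',\F_p)$ and $b_q(X',\nu'/p^r)=\beta^{(w+1)}_q$, for all $q$.

For \eqref{s2}, take $x_q=0$ and $y_q=e_w(H_q,t-1)$, for $q\ge 1$. Since $w\ge 2$, we have
$e_w(H_0,t-1)=0$, and the same formulas give $b_q(X',\nu'/p^r)=\beta^{(w)}_q$, for all $q$.
\end{proof}

\subsection{Further consequences}
When $d$ is not a prime power, the untwisted Aomoto complex does not bound
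$b_q(X,\nu/d)$; see \cite[Example 11.4]{PS}. There is still a modular bound, but it
is found at a different eigenvalue.

\begin{corollary}
Let $\nu\colon\pi\surj\Z$, and let $d=mp^r$, with $m$ prime to $p$ and $r\ge 0$.
Set $w=\varphi(p^r)$ and $H_q=H_q(X,\Lambda_{\F_p})$. For every irreducible factor
$f$ of $\Phi_m$ mod $p$,
\[
b_q(X,\nu/d)\le \rank H_q+e_w(H_q,f)+e_w(H_{q-1},f).
\]
\end{corollary}

\begin{proof}
Let $P_q=H_q(X,\Lambda_{\Q})$, and let $u_q$ be as in \S\ref{subsec:coker}.
By Proposition \ref{prop:necessary} and Lemma \ref{lem:cover}\eqref{c3}, we have
$e_1(P_q,\Phi_d)-u_q\le e_w(H_q,f)$, for all $q\ge 0$. Now use \eqref{eq:bq}, and the
equality $\rank H_q=\rank P_q+u_q+u_{q-1}$.
\end{proof}

Finally, condition \eqref{C2} of Theorem \ref{thm:C} cannot be tested on two
eigenvalues at a time, even with the help of a dimension count.

\begin{example}
Suppose $H_1(X,\Lambda_{\F_2})=\big(\Lambda_{\F_2}/(t-1)^3\big)^2$, of Jordan type $(3,3)$.
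Then $H_1(X,\Lambda_{\Q})$ has rank $0$, and $u_1=0$. Consider the equalities
\[
b_1(X)=3,\qquad b_1(X,\nu/2)=2,\qquad b_1(X,\nu/4)=1.
\]
By \eqref{eq:bq}, they contribute the factors $s_{(1,1)}$, $s_{(1,1)}$, and $s_{(2)}$ to the
product \eqref{eq:S}. Any two of them can hold together, since $s_{(2,2)}$ occurs in
$s_{(1,1)}^2$, and $s_{(3,1)}$ occurs in $s_{(1,1)}s_{(2)}$. The total degree of the three
factors is $6$, so counting dimensions does not rule out all three. Yet the only term of
$s_{(1,1)}^2s_{(2)}$ with at most two rows is $s_{(4,2)}$. Hence, no complex with this
mod $2$ Alexander module satisfies all three equalities.
\end{example}

\end{document}
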